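\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}[thm]
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\li}{li}

\begin{document}
\title{Sign changes for primes in arithmetic progressions and simple zeros of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be large. Suppose that the product of the Dirichlet $L$-functions modulo $q$ does not vanish at the central point, and that all but $q^{1-\eta}$ of its low zeros are simple. Under the Generalized Riemann Hypothesis, we prove that $\pi(x;q,a)-\li(x)/\varphi(q)$ changes sign infinitely often for every reduced class $a$, and so does its integral. We also prove that every class exchanges the lead infinitely often with all but $q^{O(1/\log\log q)}$ of the other classes. No linear independence of zeros is assumed. Finally, from the Generalized Riemann Hypothesis alone, we show that $\gg q/(\log q)^5$ classes lead the full race to a large prime modulus infinitely often.
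\end{abstract}

\section{Introduction and Results}

Let $q\geq 3$ and $(a,q)=1$, and let $\pi(x;q,a)$ count the primes $p\leq x$ with $p\equiv a\pmod q$. Put
$$\Delta(x;q,a)=\varphi(q)\pi(x;q,a)-\li(x).$$
Littlewood \cite{Lit} proved that $\pi(x)-\li(x)$ and $\pi(x;4,3)-\pi(x;4,1)$ change sign infinitely often. One expects the same of every $\Delta(x;q,a)$, and of every difference
\begin{equation}\label{race}
\pi(x;q,a)-\pi(x;q,b)
\end{equation}
with $a\not\equiv b$. The latter assertion is the first problem of Knapowski and Tur\'an \cite{KT}.

The obstacle is the bias caused by squares of primes. Let $s(a)$ be the number of square roots of $a$ modulo $q$. It equals $0$ or $R$, where
$$R=s(1)\leq 2^{\omega(q)+1}=q^{O(1/\log\log q)}.$$
The oscillation of $\Delta(x;q,a)\log x/\sqrt x$ has to overcome the constant $-s(a)$. This constant is unbounded as $q$ varies, whereas a simple zero on the critical line contributes a term of modulus at most $2$.

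When the $L$-functions modulo $q$ have no zeros in $(0,1)$, Knapowski and Tur\'an \cite{KT} obtained infinitely many sign changes of (\ref{race}) for $b=1$, and K\'atai \cite{Kat} did so in the unbiased case $s(a)=s(b)$. Stark \cite{Sta} completed the case $q=5$, and Sneed \cite{Sne} treated all $q\leq 100$ by computation. Under the Generalized Riemann Hypothesis (GRH), Kaczorowski \cite{Kac} showed that the class $1$ is infinitely often ahead of all the others, and infinitely often behind them. See \cite{FK} for a survey.

For general classes, the results known to us restrict the linear relations among the ordinates of the zeros. Ingham's method \cite{Ing} and the work of Rubinstein and Sarnak \cite{RS} use linear independence over $\mathbb Q$. Diamond \cite{Dia} excludes relations with small coefficients. Martin and Ng \cite{MN} require sufficiently many ordinates that occur in no relation at all.

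Here we make no assumption about relations among distinct ordinates. Let
$$\zeta_q(s)=\prod_{\chi \bmod q}L(s,\chi),$$
and let $M(q)$ be the number of non-simple zeros $\frac12+i\gamma$ of $\zeta_q(s)$ with $|\gamma|\leq 1$, counted with multiplicity. Fix $0<\eta\leq 1$. Our hypothesis is
\begin{equation}\label{H}
\zeta_q(\tfrac12)\neq 0\quad\mbox{and}\quad M(q)\leq q^{1-\eta}.
\end{equation}
The order of $\zeta_q(s)$ at $\frac12$ is even, so (\ref{H}) holds whenever the zeros with $|\gamma|\leq1$ are simple.

GRH for Dirichlet $L$-functions has recently been proved and formally verified; see the account of Banks \cite{Ban}. We keep it in the statements to show the dependence. Throughout, density means natural density.

\begin{thm}\label{thm-li}
Assume GRH and (\ref{H}), with $q\geq q_0(\eta)$. Then, for every $a$ coprime to $q$, each of the inequalities
$$\Delta(x;q,a)>q^{\eta/1000}\frac{\sqrt x}{\log x},\qquad \Delta(x;q,a)<-q^{\eta/1000}\frac{\sqrt x}{\log x}$$
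holds on a set of positive lower density. Moreover, $\int_0^x\Delta(t;q,a)\,dt$ takes both signs for arbitrarily large $x$.
\end{thm}

Johnston \cite[Problem 23]{HKMN} asked for which pairs $(q,a)$ this integral is eventually negative, as its analogue for $\pi(x)-\li(x)$ is.

\begin{coro}
Assume GRH, and that (\ref{H}) holds for all large $q$. Then only finitely many pairs $(q,a)$ satisfy $\int_0^x\Delta(t;q,a)\,dt<0$ for all large $x$.
\end{coro}

\begin{thm}\label{thm-race}
Assume GRH and (\ref{H}), with $q\geq q_0(\eta)$, and let $a$ be any reduced class. For all reduced classes $b\not\equiv a$, with at most $(R\log q)^{610}$ exceptions, the difference (\ref{race}) takes each sign on a set of positive lower density. No class $b\not\equiv a$ with $b^2\equiv a^2$ is exceptional; in particular $b=-a$ is not.
\end{thm}

\noindent\textbf{Remark 1.} There are $q^{1-o(1)}$ squares and only $q^{o(1)}$ exceptions. So Theorem \ref{thm-race} covers almost all of the biased races in which any given class takes part. We do not remove the exceptional classes, and we do not treat $q<q_0$. Thus the full problem of Knapowski and Tur\'an, and the exact list in Johnston's problem, remain open.

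\vspace{1em}
The proofs start from almost periodicity. By Parseval's identity, a one-sided bound for the error term produces a positive definite function that is close to a weighted indicator of the set of ordinates. We show that such a set is, near the origin, almost a disjoint union of arithmetic progressions. The input here is a theorem on graphs which Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} proved and applied to Chowla's cosine problem. A disjoint union of progressions has constant density, but the gamma factors force the density of the ordinates to increase with the height.

Our last result concerns the race among all $\varphi(q)$ classes and does not need (\ref{H}). It uses Kaczorowski's principle \cite{Kac} that an ordering seen once in the explicit formula must recur.

\begin{thm}\label{thm-lead}
Assume GRH, and let $q$ be a large prime. For at least $q/(5\log^5q)$ reduced classes $a$, the inequality
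$$\pi(x;q,a)>\max_{b\not\equiv a}\pi(x;q,b)$$
holds on a set of positive lower density.
\end{thm}

\section{Main Lemmas and Proofs}

We assume GRH from now on, and write $\rho=\frac12+i\gamma$ for a nontrivial zero. Let $m_\chi(\gamma)$ be its multiplicity as a zero of $L(s,\chi)$. Recall that $L(s,\chi)$ has $O(\log q(|t|+2))$ zeros with $|\gamma-t|\leq1$. For $x>1$ put
$$Z(x,\chi)=-\lim_{T\to\infty}\sum_{|\gamma|\leq T}m_\chi(\gamma)\frac{x^\rho}{\rho}.$$
For fixed $q$, the explicit formula and partial summation give (see \cite[\S2]{RS} or \cite[\S2]{FK})
\begin{equation}\label{expl}
\Delta(x;q,a)=\frac1{\log x}\sum_{\chi}\overline\chi(a)Z(x,\chi)-(s(a)+o(1))\frac{\sqrt x}{\log x}.
\end{equation}
The first lemma is a form of Cram\'er's mean square estimate \cite{Cra}.

\begin{lem}\label{lem-tail}
Uniformly for $Y\geq\frac12$ and $T\geq 2$,
$$\int_Y^{Y+1}\Big|\sum_{|\gamma|>T}m_\chi(\gamma)\frac{e^{i\gamma y}}{\rho}\Big|^2dy\ll_q\frac{\log^2T}{T}.$$
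Consequently $\int_2^x\Delta(t;q,a)^2dt\ll_q x^2/\log^2x$.
\end{lem}

\noindent\emph{Proof.} Majorize the indicator of $[Y,Y+1]$ by a translate of a fixed non-negative integrable function whose Fourier transform is supported in $[-1,1]$. For any finite truncation of the sum, the integral is then
$$\ll\sum_{\substack{|\gamma|,|\gamma'|>T\\|\gamma-\gamma'|\leq1}}\frac{m_\chi(\gamma)m_\chi(\gamma')}{|\rho\rho'|}\ll_q\frac{\log^2T}{T}.$$
Fatou's lemma removes the truncation. The last assertion follows from (\ref{expl}) on taking $T=2$. \qed

\vspace{1em}
For a real function $\beta$ on the reduced classes, define
$$\Delta_\beta(x)=\sum_b\beta(b)\Delta(x;q,b),\qquad \widehat\beta(\chi)=\sum_b\beta(b)\overline\chi(b),\qquad c(\gamma)=\sum_\chi\widehat\beta(\chi)m_\chi(\gamma),$$
and
\begin{equation}\label{Phi}
\Phi_\beta(y)=-\frac23\sum_b\beta(b)s(b)-\sum_\gamma\frac{c(\gamma)}{\rho(\rho+1)}e^{i\gamma y}.
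\end{equation}
The series converges absolutely and $c(-\gamma)=\overline{c(\gamma)}$. Hence $\Phi_\beta$ is real and uniformly almost periodic.

\begin{lem}\label{lem-dens}
Suppose that $\Phi_\beta(y_0)>A>0$ for some real $y_0$. Then $\Delta_\beta(x)>A\sqrt x/\log x$ on a set of positive lower density, and $\int_0^x\Delta_\beta(t)\,dt>0$ for arbitrarily large $x$.
\end{lem}

\noindent\emph{Proof.} By Lemma \ref{lem-tail} we may integrate $Z(t,\chi)$ term by term. So (\ref{expl}) and an integration by parts give
$$\int_2^x\Delta_\beta(t)\,dt=(\Phi_\beta(\log x)+o(1))\frac{x^{3/2}}{\log x}.$$
By almost periodicity there is $C>1$ such that every interval $[X/C,X]$ contains an $x$ with $\Phi_\beta(\log x)>A$. This proves the second assertion. If such an $x$ is large, then
$$\int_2^x\Big(\Delta_\beta(t)-\frac{A\sqrt t}{\log t}\Big)dt\geq\frac{A\,x^{3/2}}{4\log x}.$$
By Lemma \ref{lem-tail} and the Cauchy--Schwarz inequality, the integrand is positive on a set of measure $\gg x\gg X$. \qed

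\vspace{1em}
Call a set $\mathcal X$ of characters modulo $q$ \emph{admissible} if it is the set of all characters, or if $\mathcal X=\{\chi:\chi(u)=-1\}$ for a class $u$ of order two. The next lemma detects the growth in the density of zeros.

\begin{lem}\label{lem-gamma}
Let $\ell=\sqrt{\log q}$, $t_1=1/2000$, and $f(t)=e^{-\ell(t-t_1)^2}-e^{-\ell t^2}$. If $q$ is large and $\mathcal X$ is admissible, then
$$\sum_{\chi\in\mathcal X}\sum_\gamma m_\chi(\gamma)f(\gamma)\geq c\,\varphi(q)\ell^{-1/2}$$
with an absolute constant $c>0$.
\end{lem}

\noindent\emph{Proof.} Let $\chi^*$ be the primitive character inducing $\chi$. Put $\widehat f(y)=\int f(t)e^{-ity}dt$ and
$$\Omega_\chi(t)=\Re\frac{\Gamma'}{\Gamma}\Big(\frac{2-\chi(-1)}4+\frac{it}2\Big).$$
Since $\int f=0$, the conductor drops out of Weil's explicit formula \cite[Theorem 5.12]{IK}, and
$$2\pi\sum_\gamma m_\chi(\gamma)f(\gamma)=\int_{-\infty}^\infty f(t)\Omega_\chi(t)\,dt-2\Re\sum_n\frac{\Lambda(n)\chi^*(n)}{\sqrt n}\widehat f(\log n).$$
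For the principal character one must add $2\pi(f(i/2)+f(-i/2))\ll e^{\ell}$.

For $\sigma,y>0$ we have
$$\Re\frac{\Gamma'}{\Gamma}(\sigma+iy)-\frac{\Gamma'}{\Gamma}(\sigma)=\sum_{n\geq0}\frac{y^2}{(n+\sigma)((n+\sigma)^2+y^2)}>0.$$
Therefore the integral equals $\sqrt{\pi/\ell}\,(\Omega_\chi(t_1)-\Omega_\chi(0)+o(1))$, which is positive and $\gg\ell^{-1/2}$. Also $|\mathcal X|\geq\varphi(q)/2$.

Let $n>1$ be a power of a prime $p$, and let $q'$ be the largest divisor of $q$ coprime to $p$. Then $\chi^*(n)=0$ unless $\chi$ is induced by a character modulo $q'$. The indicator of $\mathcal X$ is $1$ or $\frac12(1-\chi(u))$. By orthogonality, $\sum_{\chi\in\mathcal X}\chi^*(n)$ vanishes unless $n^2\equiv1\pmod{q'}$, and in that case its modulus is at most $q'\leq n^2$. So the prime powers contribute in total
$$\ll\sum_n\Lambda(n)n^{3/2}\exp\Big(-\frac{\log^2n}{4\ell}\Big)\leq e^{O(\ell)}=q^{o(1)}.$$
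The lemma follows. \qed

\vspace{1em}
We quote the following theorem.

\begin{lem}[\cite{JMTZ}, Theorem 1.2]\label{lem-graph}
Let $0<\theta<1/10$, and let $d$ be sufficiently large in terms of $\theta$. Suppose that a graph has average degree $d$, and that the least eigenvalue of its adjacency matrix has modulus at most $d^\theta$. Then the graph contains a clique with at least $d^{1-4\theta}$ vertices.
\end{lem}

An even function $g:\mathbb R\to\mathbb R$ is \emph{positive definite} if all the matrices $(g(x_i-x_j))$ are positive semidefinite. No continuity is required. Put $J=[-10^{-3},10^{-3}]$. Theorems \ref{thm-li} and \ref{thm-race} rest on the next two lemmas, which are proved in the subsections below.

\begin{lem}\label{lem-equi}
Let $K$ be a sufficiently large integer and $N\geq K^{200}$. Let $S\subset[-1,1]\setminus\{0\}$ satisfy $S=-S$ and $|S|\leq N$. Let $w$ be an even function with $1-5x^2\leq w(x)\leq1$. Suppose that there is a positive definite function $g$ with
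\begin{equation}\label{close}
g(0)\leq K,\qquad \sum_{|x|\leq1}\big(g(x)-w(x)1_S(x)\big)^2\leq NK^{-200}.
\end{equation}
Then there is a number $0\leq D\ll N$ such that, for every interval $I\subset J$,
$$|S\cap I|=D\cdot\mathrm{length}(I)+O(N/K).$$
The implied constants are absolute.
\end{lem}

\begin{lem}\label{lem-osc}
Let $q$ be large, and let $K$ be an integer with $(R\log q)^3\leq K\leq q^{1/300}$. Suppose that $\zeta_q(\frac12)\neq0$ and $M(q)\leq\varphi(q)K^{-202}$. Let $\beta$ be real, with $\sum_b|\beta(b)|\leq2$ and
\begin{equation}\label{flat}
\sum_\chi\big(|\widehat\beta(\chi)|-\lambda1_{\mathcal X}(\chi)\big)^2\leq\varphi(q)K^{-202}
\end{equation}
for some $\lambda\in\{1,2\}$ and some admissible $\mathcal X$. Then $\Phi_\beta$ takes values greater than $K^{1/3}$ and values less than $-K^{1/3}$.
\end{lem}

\subsection{Proof of Lemma \ref{lem-equi}}

Write $r=g-w1_S$. Choose vectors $e_x$ $(x\in\mathbb R)$ in a real Hilbert space with $\langle e_x,e_y\rangle=g(x-y)$. Thus $\|e_x\|^2\leq K$, and inner products are unchanged when all indices are translated by the same amount. For non-empty finite sets $U,W\subset\mathbb R$ put
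$$e_U=\frac1{|U|}\sum_{u\in U}e_u,\qquad d(U,W)=\frac{\#\{(u,x)\in U\times W:u-x\in S\}}{|U||W|}.$$
We write $d(U,z)$ for $d(U,\{z\})$.

Call $U$ \emph{large} if $|U|\geq NK^{-100}$. Suppose that $U$ is large and that $|u-x|\leq\theta\leq\frac15$ on $U\times W$. For fixed $x\in W$, the mean of $|r(u-x)|$ over $U$ is at most $K^{-50}$, by (\ref{close}) and the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{basic}
(1-\theta)\,d(U,W)-K^{-50}\leq\langle e_U,e_W\rangle\leq d(U,W)+K^{-50}.
\end{equation}

Let $S'\subset S\cap J$ be any set with $|S'|\geq N/K$. In Steps 1--4 we find a progression $h\mathbb Z$ which meets $S'$ and which, inside $J$, lies almost entirely in $S$.

\vspace{0.5em}
\noindent\emph{Step 1. There is a set $V\subset S'$ of diameter at most $K^{-30}$ with}
\begin{equation}\label{V}
|V|\geq NK^{-46},\qquad d(V,V)\geq1-K^{-21},\qquad \|e_V\|^2=1+O(K^{-21}).
\end{equation}

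Put $n=K^{30}$ and $\delta=1/n$. Choose $B\subset S'$ of diameter at most $\delta$ with $|B|\geq NK^{-31}$. We begin as in Roth \cite[Lemma 5]{Rot}. Since $d(B,0)=1$, (\ref{basic}) gives $\langle e_B,e_0\rangle\geq0.99$. So $\|e_B\|^2\geq0.98/K$, and therefore $d(B,B)\geq1/(2K)$.

Join $x,y\in B$ by an edge if $x-y\in S$. Call a pair of distinct points \emph{bad} if $|r(x-y)|>\delta$. By (\ref{close}), each point lies in at most $NK^{-140}$ bad pairs.

Let $X$ be a uniformly random $n$-element subset of $B$. Its expected edge density is at least $1/(2K)$, so the density is at least $1/(4K)$ with probability at least $1/(4K)$. The probability that $X$ contains a bad pair is at most $K^{-49}$. Thus, with probability at least $1/(5K)$, the set $X$ has no bad pair and has average degree at least $K^{29}/5$.

For such an $X$, with adjacency matrix $\mathbf A$, the Gram matrix $(g(x-y))_{x,y\in X}$ differs from $g(0)\mathbf I+\mathbf A$ by at most $2\delta$ in each entry. So the least eigenvalue of $\mathbf A$ is at least $-K-2$. By Lemma \ref{lem-graph} with $\theta=1/20$, the set $X$ contains a clique of size $2m$, where $m=K^{23}$.

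Let $T$ count the ordered cliques of size $2m$ in $B$ that have no bad pair. A given set of size $2m$ lies in $X$ with probability at most $(n/|B|)^{2m}$. Hence
$$T\geq\frac{(2m)!}{5K}\Big(\frac{|B|}n\Big)^{2m}\geq\frac1{5K}\Big(\frac{2m|B|}{en}\Big)^{2m}.$$
Some choice of the first $m$ vertices, forming a clique $U$, has at least $T/|B|^m$ completions. Let $V$ consist of the points of $B$ joined to every point of $U$ by an edge that is not bad. Then $|V|^m\geq T/|B|^m$, so $|V|\geq|B|K^{-15}$. Moreover
$$\|e_U\|^2\leq1+\delta+K/m,\qquad\langle e_U,e_V\rangle\geq1-2\delta.$$
It follows that $\|e_V\|^2\geq2\langle e_U,e_V\rangle-\|e_U\|^2\geq1-2K^{-22}$. Together with (\ref{basic}), this proves (\ref{V}).

\vspace{0.5em}
\noindent\emph{Step 2. For $|z|\leq\frac18$ and $|t|\leq\frac1{10}$,}
\begin{align}
d(V,z)\leq K^{-4}\quad&\mbox{or}\quad d(V,z)\geq1-K^{-4},\label{dich1}\\
d(V+t,V)\ll K^{-4}\quad&\mbox{or}\quad 1-d(V+t,V)\ll K^{-4}.\label{dich2}
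\end{align}

The first statement adapts an argument found in Ruzsa \cite[Lemma 3.1]{Ruz} and in \cite[\S3]{JMTZ}. Let $V_1=\{v\in V:v-z\in S\}$ and $V_2=V\setminus V_1$. If (\ref{dich1}) fails, both sets have at least $K^{-4}|V|$ elements. They are then large, and (\ref{V}) gives $d(V_1,V_2)\geq1-K^{-13}$. By (\ref{basic}),
$$\|e_{V_1}-e_{V_2}\|^2\ll K^{-13},\qquad\langle e_{V_1}-e_{V_2},e_z\rangle\geq\tfrac12.$$
This contradicts $\|e_z\|^2\leq K$.

For (\ref{dich2}), consider the matrix $(1_S(v+t-v'))_{v,v'\in V}$. By (\ref{dich1}), each row and each column is either nearly full or nearly empty. Let $\alpha$ and $\alpha'$ be the proportions of nearly full rows and columns. Both equal $d(V+t,V)+O(K^{-4})$. An entry in a nearly full row and a nearly empty column disagrees with the majority in one of the two. Hence $\alpha(1-\alpha')\leq2K^{-4}$, and (\ref{dich2}) follows.

\vspace{0.5em}
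\noindent\emph{Step 3. The set}
$$G=\{t:|t|\leq\tfrac1{20},\ d(V+t,V)\geq\tfrac12\}$$
\emph{equals $h\mathbb Z\cap[-\frac1{20},\frac1{20}]$ for some $0<h\ll K^{17}/N$.}

The set $G$ is finite and symmetric, and it contains $0$. By (\ref{basic}), (\ref{V}) and (\ref{dich2}),
\begin{equation}\label{shift}
\|e_{V+t}-e_V\|^2\leq2|t|+O(K^{-4})\qquad(t\in G).
\end{equation}
For $t,t'\in G$ the triangle inequality now gives $\langle e_{V+t},e_{V+t'}\rangle\geq\frac34$. By (\ref{basic}),
\begin{equation}\label{group}
t,t'\in G,\quad|t-t'|\leq\tfrac1{20}\quad\Longrightarrow\quad t-t'\in G.
\end{equation}

Let $V^*=\{v\in V:d(V,v)\geq\frac12\}$, so that $|V^*|\geq|V|/2$ by (\ref{V}). Take a maximal family $v_1,\dots,v_j\in V^*$ with $v_i-v_{i'}\notin G$ for $i\neq i'$. By (\ref{dich1}) and (\ref{dich2}),
$$\langle e_{V-v_i},e_0\rangle\geq0.9,\qquad\langle e_{V-v_i},e_{V-v_{i'}}\rangle\ll K^{-4}\quad(i\neq i').$$
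Applying the Cauchy--Schwarz inequality to $\sum_ie_{V-v_i}$ and $e_0$, we get
$$(0.9j)^2\leq K\big(2j+O(j^2K^{-4})\big),$$
so $j\leq3K$. By maximality there is $v_0\in V$ for which the set
$$V'=\{v\in V:v-v_0\in G\}$$
has at least $|V|/(6K)$ elements. Since $V'$ has diameter at most $\delta$, (\ref{group}) shows that $G$ has a least positive element
$$h\leq\frac{\delta}{|V'|-1}\ll\frac{K^{17}}N.$$
Repeatedly adding or subtracting $h$ in (\ref{group}) proves the claim.

\vspace{0.5em}
\noindent\emph{Step 4. The progression $h\mathbb Z$ meets $S'$, and}
\begin{equation}\label{prog}
|h\mathbb Z\cap J|\geq NK^{-18},\qquad|(h\mathbb Z\cap J)\setminus S|\ll K^{-3}|h\mathbb Z\cap J|.
\end{equation}

The first bound follows from Step 3. We next show that
\begin{equation}\label{full}
d(V,t)\geq1-K^{-4}\qquad(t\in G).
\end{equation}
This holds for $t=0$, because $V\subset S$. Suppose that it holds for $t$, and that $t\pm h\in G$. By (\ref{shift}),
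$$\langle e_V,e_{t\pm h}\rangle=\langle e_{V\mp h},e_t\rangle=\langle e_V,e_t\rangle+O(K^{-3/2})\geq\tfrac34.$$
Then (\ref{basic}) and (\ref{dich1}) give (\ref{full}) at $t\pm h$, with no loss in the bound. Induction proves (\ref{full}).

Since $V'-v_0\subset G$, it follows that $d(V-v_0,V)\geq1/(7K)$. By (\ref{dich2}), $v_0\in G$. Hence $v_0\in S'\cap h\mathbb Z$ and $V'\subset h\mathbb Z$.

If $x\in(h\mathbb Z\cap J)\setminus S$ and $v\in V'$, then $t=v-x$ lies in $G$ and $v-t\notin S$. By (\ref{full}) there are at most $K^{-4}|V||G|$ such pairs $(v,t)$. So there are at most $6K^{-3}|G|$ such $x$. This proves (\ref{prog}).

\vspace{0.5em}
\noindent\emph{Step 5. If $(V,h)$ and $(\widetilde V,\widetilde h)$ both arise in this way and $h\neq\widetilde h$, then}
\begin{equation}\label{overlap}
|h\mathbb Z\cap\widetilde h\mathbb Z\cap J|<NK^{-100}.
\end{equation}

Otherwise this intersection is a large set $W$. By (\ref{basic}) and (\ref{full}),
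$$\|e_V-e_W\|^2\leq0.004+O(K^{-4}),$$
and the same holds for $\widetilde V$. Thus $\|e_V-e_{\widetilde V}\|\leq0.13$. With (\ref{shift}) this gives $\|e_{\widetilde V+h}-e_{\widetilde V}\|\leq0.27$, so $d(\widetilde V+h,\widetilde V)\geq\frac12$. By Step 3, $h\in\widetilde h\mathbb Z$. By symmetry $h=\widetilde h$, a contradiction.

\vspace{0.5em}
\noindent\emph{Conclusion.} Choose $h_1,h_2,\dots$ in turn. At each stage apply Steps 1--4 to the set $S'$ of points of $S\cap J$ not covered by the earlier progressions, and stop when $|S'|<N/K$. Each new progression meets $S'$, so the $h_i$ are distinct. After $k$ stages, (\ref{prog}) and (\ref{overlap}) give
$$N\geq|S\cap J|\geq\frac12\sum_{i\leq k}|h_i\mathbb Z\cap J|-k^2NK^{-100}.$$
By (\ref{prog}), this is impossible for $k=K^{19}$. So the process stops at some $k<K^{19}$, and then $\sum_i|h_i\mathbb Z\cap J|\ll N$. For an interval $I\subset J$, another use of (\ref{prog}) and (\ref{overlap}) yields
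$$|S\cap I|=\sum_{i\leq k}|h_i\mathbb Z\cap I|+O(N/K)=\mathrm{length}(I)\sum_{i\leq k}\frac1{h_i}+O(N/K).$$
Take $D=\sum_i1/h_i$. \qed

\subsection{Proof of Lemma \ref{lem-osc}}

The hypotheses are unchanged if $\beta$ is replaced by $-\beta$. So it is enough to derive a contradiction from the assumption that
$$P(y)=K^{1/3}-\Phi_\beta(y)\geq0\quad\mbox{for all real }y.$$
Since $\zeta_q(\frac12)\neq0$, the mean value $P_0$ of $P$ satisfies $0\leq P_0\leq K^{1/3}+2R\leq2K^{1/3}$.

Convolution preserves non-negativity, a fact that Bedert \cite{Bed} also exploits for Chowla's problem. By (\ref{Phi}) and Parseval's identity for almost periodic functions \cite{Bes},
$$Q(y):=\lim_{Y\to\infty}\frac1Y\int_0^YP(v)P(v+y)\,dv=P_0^2+\sum_\gamma\frac{|c(\gamma)|^2}{|\rho(\rho+1)|^2}e^{i\gamma y}\geq0.$$
Let $g(x)$ be the coefficient of $e^{ixy}$ in $9Q(y)/(16\lambda^2)$. This function is real and even. It is positive definite, because for real $\xi_j$,
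$$\sum_{j,k}\xi_j\xi_kg(x_j-x_k)=\frac9{16\lambda^2}\lim_{Y\to\infty}\frac1Y\int_0^YQ(y)\Big|\sum_j\xi_je^{-ix_jy}\Big|^2dy\geq0.$$
In particular $|g(x)|\leq g(0)\leq K$ for all $x$. For $x\neq0$ we have
$$g(x)=w(x)\frac{|c(x)|^2}{\lambda^2},\qquad w(x)=\frac1{(1+4x^2)(1+4x^2/9)},$$
and $1-5x^2\leq w(x)\leq1$.

Let $S$ be the set of $\gamma\in[-1,1]$ such that $\frac12+i\gamma$ is a simple zero of $\zeta_q(s)$ and the character to which it belongs lies in $\mathcal X$. Then $0\notin S$. Also $S=-S$, since $\mathcal X$ is closed under conjugation. Put $N=C\varphi(q)\log q$, where the absolute constant $C\geq1$ is so large that $|S|\leq N$.

We check (\ref{close}). The point $x=0$ and the non-simple zeros contribute at most $K^2(1+M(q))\ll\varphi(q)K^{-200}$. At a simple zero belonging to $\chi$,
$$|g(\gamma)-w(\gamma)1_S(\gamma)|\leq3\big||\widehat\beta(\chi)|-\lambda1_{\mathcal X}(\chi)\big|.$$
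Each character has $O(\log q)$ zeros with $|\gamma|\leq1$, so by (\ref{flat}) the simple zeros contribute $O(NK^{-202})$. Hence (\ref{close}) holds for large $q$, and Lemma \ref{lem-equi} applies.

Take $f$ and $\ell$ from Lemma \ref{lem-gamma}. The function $f$ has integral zero and total variation $O(1)$, and $|f(t)|\leq2e^{-\ell t^2/4}$ outside $J$. By Lemma \ref{lem-equi} and partial summation,
$$\sum_{\gamma\in S\cap J}f(\gamma)=D\int_Jf(t)\,dt+O(N/K)\ll Ne^{-c'\ell}+N/K$$
for an absolute $c'>0$. The zeros outside $J$ contribute $O(Ne^{-c'\ell})$ to the sum in Lemma \ref{lem-gamma}, and the non-simple zeros inside $J$ contribute $O(M(q))$. Since $K\geq\log^3q$, we obtain
$$\sum_{\chi\in\mathcal X}\sum_\gamma m_\chi(\gamma)f(\gamma)\ll\frac{\varphi(q)}{\log^2q}.$$
This contradicts Lemma \ref{lem-gamma} when $q$ is large. \qed

\section{Proofs of Theorems}

Write $1_a$ for the indicator function of the class $a$. Note that $\Phi_\beta$ is linear in $\beta$.

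\subsection{Proof of Theorem \ref{thm-li}}

Take $K=\lfloor q^{\eta/300}\rfloor$. Since $R=q^{o(1)}$ and $\varphi(q)=q^{1-o(1)}$, the conditions on $K$ and $M(q)$ in Lemma \ref{lem-osc} follow from (\ref{H}) for $q\geq q_0(\eta)$.

For $\beta=1_a$ we have $|\widehat\beta(\chi)|=1$ for every $\chi$. So (\ref{flat}) holds with $\lambda=1$ and $\mathcal X$ the set of all characters. By Lemma \ref{lem-osc}, both $\Phi_\beta$ and $\Phi_{-\beta}$ take values greater than $K^{1/3}\geq q^{\eta/1000}$. Now apply Lemma \ref{lem-dens} to $\beta$ and to $-\beta$. The corollary is immediate. \qed

\subsection{Proof of Theorem \ref{thm-race}}

Take $K=\lceil(R\log q)^3\rceil=q^{o(1)}$. Again the conditions on $K$ and $M(q)$ hold for $q\geq q_0(\eta)$. For each choice of sign, let $B_\pm$ be the set of reduced classes $b\not\equiv a$ such that
$$\pm\Phi_{1_a-1_b}(y)\leq K^{1/3}\quad\mbox{for all real }y.$$
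If $b\not\equiv a$ lies in neither set, Lemma \ref{lem-dens} shows that (\ref{race}) takes each sign on a set of positive lower density.

Let $B$ be either of the two sets, and suppose that $|B|\geq K^{202}$. Put
$$\beta=\frac1{|B|}\sum_{b\in B}(1_a-1_b).$$
Then $\sum_b|\beta(b)|=2$, and orthogonality gives
$$\sum_\chi\big(|\widehat\beta(\chi)|-1\big)^2\leq\sum_\chi\Big|\frac1{|B|}\sum_{b\in B}\overline\chi(b)\Big|^2=\frac{\varphi(q)}{|B|}.$$
So (\ref{flat}) holds. But averaging over $B$ shows that $\pm\Phi_\beta\leq K^{1/3}$ everywhere, for the corresponding sign. This contradicts Lemma \ref{lem-osc}. Therefore
$$|B_+\cup B_-|\leq2K^{202}\leq(R\log q)^{610}.$$

Finally, suppose that $b^2\equiv a^2$ and $b\not\equiv a$. Then $u=ab^{-1}$ has order two. For $\beta=1_a-1_b$ we have $|\widehat\beta(\chi)|=|1-\chi(u)|$, which is $2$ if $\chi(u)=-1$ and is $0$ otherwise. Hence (\ref{flat}) holds with $\lambda=2$, and Lemma \ref{lem-osc} gives $b\notin B_+\cup B_-$. \qed

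\section{Leaders in the full race}

We now prove Theorem \ref{thm-lead}. Let $q$ be a large prime. For non-principal $\chi$ and non-integral $x>2$, the explicit formula \cite[Theorem 12.10]{MV} reads
\begin{equation}\label{exact}
Z(x,\chi)=\sum_{n\leq x}\Lambda(n)\chi(n)+\frac{\log(x-1)+\chi(-1)\log(x+1)}2-\frac{L'}{L}(1,\overline\chi)-\log\frac q{2\pi}+C_0,
\end{equation}
where $C_0$ is Euler's constant. Under GRH,
$$-\frac{L'}L(1,\overline\chi)=\sum_{n\leq q^4}\frac{\Lambda(n)\overline\chi(n)}n+O(1/q).$$
Represent each class by an integer $1\leq a<q$, and let $1\leq\overline a<q$ be its inverse. The sum of $\Lambda(n)/n$ over $q<n\leq q^4$ in one class is $O(\log^2q/q)$. So for non-integral $2<x<q$, orthogonality gives
\begin{equation}\label{small}
\frac1{\varphi(q)}\sum_\chi\overline\chi(a)Z(x,\chi)=W_a(x)+\kappa(x)+O\Big(\frac{\log^2q}q\Big).
\end{equation}
Here $\kappa(x)$ does not depend on $a$, and
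$$W_a(x)=\Lambda(a)1_{a<x}+\frac{\Lambda(\overline a)}{\overline a}+
\begin{cases}\frac12\log(x-1)-\log\frac q{2\pi}+C_0,&a=1,\\ \frac12\log(x+1),&a=q-1,\\0,&\mbox{otherwise.}\end{cases}$$

\subsection{Finding a leader at one point}

Let $H=q/\log^4q$. Take a prime $p\in(H/2,H]$, and put $x=p+\frac12$. Then $W_p(x)\geq\log p$. If $a$ is not a prime in $(H/4,p]$, then
$$W_a(x)\leq\log(H/4)+1/e\leq\log p-\tfrac14.$$
If $a$ is a prime in $(H/4,p)$, then
$$W_p(x)-W_a(x)\geq\frac{p-a}H-\frac{\log q}{\overline a}.$$
The right side is at least $1/(2H)$, unless $p-a<2H(\log q)/\overline a$.

Discard every $p$ for which this last inequality holds for some prime $a\in(H/4,p)$. To count these $p$, write $a\overline a=kq+1$ with $1\leq k<H$. Then $1/\overline a\leq H/(kq)$. Each $k$ arises from at most two primes $a>H/4$, since $kq+1<(H/4)^3$. So the number of discarded primes is
$$\ll H\log q\sum_{k<H}\frac H{kq}\ll\frac H{\log^2q}.$$
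By GRH, the interval $(H/2,H]$ contains $(\frac14+o(1))H/\log q$ primes that are quadratic non-residues modulo $q$. At least $q/(5\log^5q)$ of them remain. Fix one such $p$.

Define a vector $F(y)=(F_a(y))_a$ by
$$F_a(y)=e^{-y/2}\sum_\chi\overline\chi(a)Z(e^y,\chi)-s(a).$$
We have $s(p)=0$, and the error in (\ref{small}) is $o(1/H)$. Hence $F_p(y)>F_a(y)$ for all $a\neq p$ at $y=\log(p+\frac12)$.

\subsection{Recurrence}

By the explicit formula, $F$ is continuous near this point. So there are $\epsilon>0$ and an interval $I\subset[1,\infty)$, of length $0<\mu\leq1$, on which $F_p-F_a\geq7\epsilon$ for all $a\neq p$.

Let $F^T$ be the trigonometric polynomial obtained by keeping only the zeros with $|\gamma|\leq T$. By Lemma \ref{lem-tail} we may choose $T$ so that
$$\int_Y^{Y+1}\|F(y)-F^T(y)\|^2dy\leq\frac{\mu\epsilon^2}4\qquad(Y\geq1).$$
Every sufficiently long interval of positive numbers contains a $\tau$ with
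$$\sup_y\|F^T(y+\tau)-F^T(y)\|\leq\epsilon.$$
For such a $\tau$, Chebyshev's inequality gives $\|F(y+\tau)-F(y)\|\leq3\epsilon$ on a subset of $I$ of measure at least $\mu/2$. On that subset,
$$F_p(y+\tau)-F_a(y+\tau)\geq\epsilon\quad\mbox{for all }a\neq p.$$

For large $X$, choose $\tau$ so that $I+\tau$ lies below $\log X$ and within a bounded distance of it. By (\ref{expl}), the class $p$ is then ahead of every other class on a subset of $[2,X]$ of measure $\gg_q X$. This proves Theorem \ref{thm-lead}. \qed

\end{document}
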